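\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{{\rm P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Dk}{\mathbf{D}_{\mathbf k}}
\newcommand{\Ek}{\mathbf{E}_{\mathbf k}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A determinant for the central sphere of an ALE space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Kronheimer \cite{K1},\cite{K2} attached to each finite subgroup
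$\Gamma\subset SU(2)$ a family of hyperk\"ahler 4-manifolds asymptotic to
$\C^2/\Gamma$, the ALE spaces. A point of such a space is a pair of matrices
acting on the regular representation of $\Gamma$, subject to quadratic
equations and taken up to conjugation. Some members of the family have a circle
action which fixes a complex structure $I$ and rotates the others. With respect
to $I$ they are the minimal resolution of $\C^2/\Gamma$, and with respect to an
orthogonal complex structure $J$ they are a smooth affine surface $Z_1$. In
types $\Dk$ and $\Ek$ the circle fixes pointwise one rational curve $S_0$ of
the resolution.

Hitchin \cite{H1} called $S_0$ the central sphere and described its metric. The
area form comes from the holomorphic symplectic form of $Z_1$, so the problem
is to find the conformal structure. His main result has two parts, Theorems 3
and 4 of \cite{H1}. The first says that, on a compactification $\bar Z_1$, one
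family of null curves of the complexified conformal structure is a pencil of
rational curves in a specified cohomology class. The second presents $\bar Z_1$
in type $\Ek$ as a blow-up of the plane and says that, for a suitable
parameter, the pencil is given by a function with polar divisor
$E+\bar E_3+\cdots+\bar E_{k-1}$, a conic together with $k-3$ concurrent lines.

The proof in \cite{H1} passes to the twistor space, locates the null curves by
the Bia\l ynicki-Birula decomposition of a simultaneous resolution, and deforms
a rational curve in a family of compact surfaces. The divisor is found for
$\mathbf{D_4}$ from Tyurina's resolution and the lines on a cubic surface. It
is then confirmed for $\mathbf{E_6},\mathbf{E_7},\mathbf{E_8}$ by exhibiting a
basis of roots in each case. The result is taken up again in \cite{H2}, and we
know of no other proof.

Here we stay with the matrices and write the function down. Kronheimer's two
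matrices carry even functions on $\Gamma$ to odd ones by a pair of square
blocks $A_1,A_2$, and the null curves are
$$\det(\xi_1A_1+\xi_2A_2)=0,\qquad [\xi_1,\xi_2]\in\PP^1.$$
The one point to establish is that this determinant never vanishes identically
in $\xi$. It then defines a map $\bar Z_1\to\PP^1/\Gamma$ whose restrictions to
$S_0$ and to the curve at infinity are isomorphisms, and the polar divisor
follows from the adjunction formula. Theorems \ref{pencil} and \ref{plane}
below are Hitchin's two statements, proved for every parameter and for all the
types $\Dk,\Ek$ at once. We quote Kronheimer's theorem with its standard
translation into invariant theory, the boundary of $\bar Z_1$, and textbook
facts on ruled surfaces. No result of \cite{H1} is used.

Several ingredients are borrowed from the theory of quivers. Lusztig \cite{L}
treats representations of affine quivers as $\Gamma$-equivariant pencils of
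matrices, and their rational invariants were found by Ringel \cite{R}. The use
of polynomial null vectors in Proposition \ref{nonzero} goes back to
Kronecker's work on singular pencils \cite[Ch.~XII]{Ga}; for its relation to
semistability see \cite[Lemma 4.1]{BBLR}. Discarding half of the matrices, and
comparing a deformed quiver variety with a resolved one, are both devices of
Crawley-Boevey and Van den Bergh \cite{CBV}. The statements we prove, including
the plane model and the remark that the pencil has three singular members, are
Hitchin's.

\section{Kronheimer's construction}\label{kron}

Let $\Gamma$ be of type $\Dk$ or $\Ek$. It contains $-1$, and we put
$N=|\Gamma|/2$. The map $\pi:\PP^1\to\PP^1/\Gamma$ has degree $N$ and three
branch points, whose orders are $n,2,m$ with
$$(n,m)=(k-2,2)\ \text{ for }\Dk,\qquad (n,m)=(k-3,3)\ \text{ for }\Ek.$$
In both cases $n+m=k$.

Let $R$ be the space of functions on $\Gamma$, and $V$ the space of
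\emph{matrix pencils} $T(\xi)=\xi_1T_1+\xi_2T_2\in\End R$ satisfying
$T(\gamma\xi)=\gamma T(\xi)\gamma^{-1}$ for $\gamma\in\Gamma$. We call $T$
commuting if $[T_1,T_2]=0$. For example, each $z\in\C^2\setminus0$ gives a
commuting pencil
$$T_z(\xi)=\text{multiplication by the function }
\gamma\mapsto\langle\xi,\gamma z\rangle,$$
where $\langle\ ,\ \rangle$ is the skew form on $\C^2$. The group
$\GG=GL(R)^\Gamma$ acts on $V$ by conjugation.

The self-adjoint trace-free elements of the centre of $\End(R)^\Gamma$ form the
real Cartan subalgebra $\hh$ of the root system. For $a\in\hh$ in an open Weyl
chamber, the ALE space $M$ is the set of solutions in $V$ of
\begin{equation}\label{moment}
[T_1,T_2]=0,\qquad [T_1,T_1^*]+[T_2,T_2^*]=a,
\end{equation}
modulo the unitary elements of $\GG$. The circle acts by scalar multiplication.
For a solution $T$ and $u\in\C$, the pencil
\begin{equation}\label{rot}
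T^u=(T_1-uT_2^*,\ T_2+uT_1^*)
\end{equation}
lies in $V$ and satisfies $[T^u_1,T^u_2]=ua$.

By a \emph{submodule} for $T$ we mean a subspace $U\ne 0,R$ invariant under
$\Gamma,T_1,T_2$. The pencil is \emph{stable} if $\tr(a|_U)>0$ for all
submodules, and \emph{semistable} if $\tr(a|_U)\ge0$. We use four standard
facts.

\begin{itemize}
\item[(a)] $(M,I)$ is the space of $\GG$-orbits of stable commuting pencils,
and taking joint eigenvalues makes it the minimal resolution of $\C^2/\Gamma$.
A commuting pencil is either nilpotent or conjugate to some $T_z$. For
commuting pencils, semistability equals stability and depends only on the
chamber of $a$. (See \cite{K1},\cite{King},\cite{CS}, and the summary in
\cite[Theorem 2.3]{CW}.)

\item[(b)] The affine quotient
$$W=\{(T,u)\in V\times\C:[T_1,T_2]=ua\}/\!/\GG$$
is the versal deformation of $\C^2/\Gamma$, pulled back to the line through
$a$. It is a cone for the scaling $(T,u)\mapsto(tT,t^2u)$. Its fibre over $u=0$
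is $\C^2/\Gamma$, and $T\mapsto T^1$ identifies $(M,J)$ with its fibre $Z_1$
over $u=1$. (See \cite{K1},\cite{CS},\cite[\S8]{CBH}.)

\item[(c)] The semistable points of a Zariski-closed $\GG$-invariant set of
such pairs $(T,u)$ have closed image in $W$. This is because their quotient is
projective over the affine quotient \cite{King}. (Semistability involves only
the signs of finitely many integral linear forms in $a$, so it is also defined
by an integral parameter, as \cite{King} requires.)

\item[(d)] Parameters conjugate under the Weyl group give isomorphic
hyperk\"ahler manifolds \cite{K1},\cite{K2},\cite{N}. The isomorphism respects
$W$, which is determined by the holomorphic functions of polynomial growth on
$(M,J)$, filtered by rate of growth.
\end{itemize}

The minimal resolution can be formed by blowing up the origin of $\C^2$,
dividing by $\Gamma$, and resolving the three cyclic singularities that remain.
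So the projection $(\C^2\setminus0)/\Gamma\to\PP^1/\Gamma$ extends to $(M,I)$.
It maps the central sphere $S_0$ isomorphically onto $\PP^1/\Gamma$, and maps
each of the other exceptional curves $S_1,\dots,S_{k-1}$ to a branch point.

\section{The determinant}

The element $-1\in\Gamma$ splits $R=R_+\oplus R_-$ into even and odd functions,
with $\dim R_\pm=N$, and splits each submodule as $U_+\oplus U_-$. It
anticommutes with $T(\xi)$, so
$$T=A+B,\qquad A(\xi):R_+\to R_-,\qquad B(\xi):R_-\to R_+.$$

The operator $\varepsilon$ which is $-1$ on $R_+$ and $+1$ on $R_-$ lies in
$\hh$. By (d) we lose nothing by assuming from now on that \emph{the closure of
the chamber of $a$ contains $\varepsilon$}. By (a), the stability of a
commuting pencil can then be tested with $\varepsilon+sa$ for arbitrarily small
$s>0$. Since $\tr(\varepsilon|_U)=\dim U_--\dim U_+$, a commuting pencil
satisfies
\begin{equation}\label{stab}
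\begin{array}{c}\dim U_->\dim U_+\\ \text{for all submodules}\end{array}
\ \Longrightarrow\ \text{stable}\ \Longrightarrow\
\begin{array}{c}\dim U_-\ge\dim U_+\\ \text{for all submodules.}\end{array}
\end{equation}

Give $R_\pm$ the bases $\delta_\gamma\pm\delta_{-\gamma}$, where $\gamma$ runs
through representatives of $\Gamma/\pm1$, and consider the binary form of
degree $N$
$$\Delta_T(\xi)=\det A(\xi).$$
For $T_z$ the block $A_z$ is diagonal, so
$\Delta_{T_z}(\xi)=\prod_\gamma\langle\xi,\gamma z\rangle$. Its divisor is the
fibre of $\pi$ through $z$. By equivariance all the forms $\Delta_T$ transform
by the same character of $\Gamma$. Hence $\Delta_T/\Delta_{T_z}$ is a rational
function on $\PP^1/\Gamma$ with at worst a simple pole at $\pi(z)$. So every
$\Delta_T$ lies in the two-dimensional space of forms which cut out the fibres
of $\pi$, and we have:

\begin{prp}\label{phi}
If $\Delta_T\ne0$, its divisor is the fibre of $\pi$ over a point
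$\phi(T)\in\PP^1/\Gamma$. The map $\phi$ is regular where $\Delta_T\neq0$, it
is invariant under $\GG$ and under scaling, and $\phi(T_z)=\pi(z)$.
\end{prp}

If $\pi(\xi')\ne\pi(\xi)$, then in an affine coordinate on $\PP^1/\Gamma$ with
its pole at $\pi(\xi)$ the map $\phi$ is
\begin{equation}\label{ratio}
\frac{\det A(\xi')}{\det A(\xi)}.
\end{equation}

\begin{prp}\label{nonzero}
Let $[T_1,T_2]=ua$, and if $u=0$ suppose that $T$ is stable. Then
$\Delta_T\ne0$.
\end{prp}

\begin{prf}
First let $u=0$ and suppose $\Delta_T=0$. Then $A(\xi)v(\xi)=0$ has non-zero
homogeneous polynomial solutions
$$v(\xi)=\sum_{j=0}^d v_j\,\xi_1^{d-j}\xi_2^j,\qquad v_j\in R_+.$$
Let $U_+$ be the span of the coefficients of all such solutions, or
equivalently of their values, and put $U_-=A_1U_++A_2U_+$. Both spaces are
$\Gamma$-invariant. Each product $T_iT_j$ preserves $R_+$ and commutes with
$T(\xi)$, so it takes solutions to solutions and preserves $U_+$. Thus
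$U_+\oplus U_-$ is invariant under $T$.

The equation for $v$ reads $A_1v_j+A_2v_{j-1}=0$, where $v_{-1}=v_{d+1}=0$.
This shows that $U_-=A_1U_+$, and also that $A_1$ kills the first non-zero
$v_j$. Hence $\dim U_-<\dim U_+$, contradicting (\ref{stab}).

If $u\ne0$ then $T$ is semistable, because $u\tr(a|_U)$ is the trace of a
commutator on any submodule $U$. By (c), the semistable pairs with $\Delta_T=0$
have closed image in $W$. The image is invariant under scaling, so if it is not
empty it contains the vertex of the cone. There $u=0$, and that case has just
been excluded.
\end{prf}

\section{The central sphere}\label{central}

By Proposition \ref{nonzero} and (\ref{rot}) we have a continuous family of
maps
$$\phi_u:M\to\PP^1/\Gamma,\qquad \phi_u(T)=\phi(T^u),\qquad 0\le u\le1.$$
The map $\phi_1$ is regular on $Z_1$. The map $\phi_0$ is the projection
described at the end of Section \ref{kron}, since the two agree at the points
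$T_z$.

\begin{prp}\label{sphere}
The restriction of $\phi_1$ to $S_0$ is a conformal isomorphism onto
$\PP^1/\Gamma$, of degree $1$ when $S_0$ is oriented by $I$. On every other
$S_j$ it has degree $0$.
\end{prp}

\begin{prf}
The statements hold for $\phi_0$, and degree is a homotopy invariant, so it is
enough to show that $\phi_1=\phi_0$ on $S_0$. The block of $T^u$ from $R_+$ to
$R_-$ is $(A_1-uB_2^*,\,A_2+uB_1^*)$. We therefore need only prove that $B=0$
on $S_0$.

Take $z$ such that $\pi(z)$ is not a branch point, and regard $A_z$ by itself,
with $B=0$, as an element of $V$. It is commuting and nilpotent. Since
$A_z(\xi):R_+\to R_-$ is invertible for general $\xi$, any submodule has
$\dim U_-\ge\dim U_+$. If equality held, the determinant of
$A_z(\xi):U_+\to U_-$ would be a factor of $\Delta_{T_z}$, of degree strictly
between $0$ and $N$, with $\Gamma$-invariant zero set. This is impossible, as
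the zeros of $\Delta_{T_z}$ form a single orbit of $N$ points. So $A_z$ is
stable by (\ref{stab}).

It therefore defines a point of the exceptional set at which $\phi_0=\pi(z)$,
and this can only be the point of $S_0$ over $\pi(z)$. The condition $B=0$ is
$\GG$-invariant, so it holds at all but three points of $S_0$, and by
continuity at those too.
\end{prf}

The rotation $T\mapsto iT$ of $M$ fixes $S_0$, and by (\ref{rot}) it acts on
$Z_1$ as the antiholomorphic involution $\sigma(T_1,T_2)=i(T_2^*,-T_1^*)$. So
$Z_1$ is a complexification of $S_0$. Let $\zeta$ be $\phi_1$ written in a
local coordinate, and put $\tilde\zeta=\overline{\zeta\circ\sigma}$. By
Proposition \ref{sphere} the conformal structure of $S_0$ is
$d\zeta\,d\bar\zeta$, and its holomorphic continuation is
$d\zeta\,d\tilde\zeta$. Thus \emph{the function (\ref{ratio}) defines the
complexified conformal structure: the two families of null curves are the
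fibres of $\phi_1$ and their conjugates.} Their equations are $\det A(\xi)=0$
and $\det B(\xi)=0$.

\begin{ex}
The same formula makes sense for the cyclic group of order $2\ell$. In a basis
of characters $\rho_j$, $j\in\Z_{2\ell}$, we have
$T_1\rho_j=\alpha_j\rho_{j+1}$ and $T_2\rho_{j+1}=\beta_j\rho_j$. The equation
$[T_1,T_2]=a$ says that $\alpha_j\beta_j=c_j-w$ for a function $w$ and real
constants $c_j$, and in our chamber the $\ell$ smallest $c_j$ are those with
$j$ odd. With $x=\prod\alpha_j$ and $y=\prod\beta_j$, the surface is
$xy=\prod(w-c_j)$ and
$$\frac{\det A_1}{\det A_2}
=\pm\frac{\prod_{j\ {\rm even}}\alpha_j}{\prod_{j\ {\rm odd}}\beta_j}
=\pm\frac{x}{\prod_{j\ {\rm odd}}(w-c_j)}.$$
This is the function which \cite[\S5.1]{H1} matches with the Gibbons--Hawking
metric.
\end{ex}

\section{Compactification}

The closure of $Z_1$ in weighted projective space is $(W\setminus0)/\C^*$. It
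adds to $Z_1$ the curve $u=0$, a copy of $\PP^1/\Gamma$, and is singular at the
three branch points. Its minimal resolution is the surface $\bar Z_1$
considered in \cite{H1}. The boundary $\bar Z_1\setminus Z_1$ consists of the
transform $C$ of $\PP^1/\Gamma$ and three disjoint smooth rational curves
$E,F,G$, each crossing $C$ once, with \cite{Pink}
\begin{equation}\label{boundary}
C^2=-1,\quad E^2=-n,\quad F^2=-2,\quad G^2=-m,\qquad -K=2C+E+F+G.
\end{equation}

\begin{rmk}
This is a local calculation. Over a point of $\PP^1/\Gamma$ of order $r$, a
slice to the scaling action on $W$ has coordinates $(u,w)$, on which the
stabilizer $\{t^{2r}=1\}$ acts by the scalar $t^2$. For $r>1$ the resolution
therefore inserts one curve of self-intersection $-r$, with a chart
$(u/w,w^r)$. The canonical 2-form of $Z_1$ is a unit times $du\wedge dw/u^2$.
This gives $K$, and adjunction then gives $C^2$.
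\end{rmk}

Because $Z_1$ is affine, every irreducible curve $L\subset\bar Z_1$ meets the
boundary. If $L$ is not a boundary component then $-KL>0$ by (\ref{boundary}).
The adjunction formula $L^2+KL=2p_a(L)-2$ now gives:
\begin{itemize}
\item[$(*)$] \emph{an irreducible curve $L$ with $L^2<0$, other than a boundary
component, is a $(-1)$-curve, and $L(2C+E+F+G)=1$.}
\end{itemize}

In the next theorem $D$ is the class which \cite{H1} calls dual to
$[S_0]+[C]$.

\begin{thm}\label{pencil}
There is a unique class $D\in H^2(\bar Z_1,\Z)$ which takes the value $1$ on
$S_0$ and on $C$, and vanishes on $S_1,\dots,S_{k-1},E,F,G$. Its linear system
is a pencil of rational curves without base points, and these meet $Z_1$ in
null curves of the complexified conformal structure of $S_0$.

Exactly three members are singular. They are reduced, and consist of $E$, $F$
or $G$ together with $n$, $2$ or $m$ disjoint $(-1)$-curves respectively, each
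meeting it once.
\end{thm}

\begin{prf}
Every pair $(T,u)$ lying over $W\setminus0$ has $\Delta_T\ne0$. For $u\ne0$
this is Proposition \ref{nonzero}, and for $u=0$ the pencil is conjugate to
some $T_z$. By Proposition \ref{phi}, $\phi$ descends to a morphism
$(W\setminus0)/\C^*\to\PP^1/\Gamma$ which is the identity on the curve at
infinity. So $\phi_1$ extends to $\bar Z_1$, with $C$ as a section and with
$E,F,G$ in three different fibres. Let $D$ be the class of a fibre. It has the
required values on the boundary, and on the $S_j$ by Proposition \ref{sphere}.
The fibres are null by Section \ref{central}.

Consider a fibre containing none of $E,F,G$. Each of its components must meet
$C$, and $DC=1$, so it is reduced and irreducible. Since $D^2=0$ and $KD=-2$,
it is a smooth rational curve.

In the fibre containing $E$, the equation $DC=1$ shows that $E$ has
multiplicity one and is the only component meeting $C$. The intersection form
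is negative definite on any proper subset of the components of a fibre
\cite[III.8.2]{BHPV}. So by $(*)$ every other component $L$ is a $(-1)$-curve
with $LE=1$. Two of these cannot meet, for then $(L+L')^2\ge0$. Now $DL=0$
shows that each has multiplicity one, and $DE=0$ shows that there are $n$ of
them. The same argument applies to $F$ and $G$.

Thus $\bar Z_1$ is a $\PP^1$-bundle over $\PP^1$ blown up $n+2+m$ times. It is
rational, so $D$ determines a single linear system, which is the pencil of
fibres. Moreover $b_2(\bar Z_1)=k+4$. The $k+4$ classes $S_j,C,E,F,G$ have
nondegenerate intersection matrix, since the Cartan matrix is nondegenerate and
$1/n+1/2+1/m\ne1$. They are therefore a basis of $H_2(\bar Z_1,\Q)$, and $D$ is
unique.
\end{prf}

\section{The polar divisor}

Hitchin's plane model is the following. Take a smooth conic $E\subset\PP^2$ and
its tangent line $G$ at a point $f$. Blow up distinct points
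$e_1,\dots,e_{n+2}$ of $E\setminus f$, a point $x$ of $G\setminus f$ and, in
type $\Ek$, a second point $y$ of $G\setminus f$. Then blow up $f$ to get $F$,
and finally the common point of $E,F,G$ to get $C$. Proper transforms keep
their names. Write $E_i$ for the exceptional curve over $e_i$, and $\bar E_i$
for the transform of the line through $x$ and $e_i$. As \cite{H2} points out,
the bar need not mean complex conjugation.

We reach this model through a second ruling of $\bar Z_1$, whose fibres will be
the lines through $x$.

\begin{thm}\label{plane}
For every parameter $a$ off the root hyperplanes, $\bar Z_1$ with its boundary
has a plane model as above in which the complexified conformal structure of the
central sphere is defined by a meromorphic function with polar divisor
$$E+\bar E_3+\cdots+\bar E_{k-1}\quad\text{in type }\Ek,\qquad
E+\bar E_3+\cdots+\bar E_{k}\quad\text{in type }\Dk.$$
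The divisor determines the function up to a scalar multiple and an additive
constant.
\end{thm}

\begin{prf}
Take the function (\ref{ratio}) with $\pi(\xi)$ the branch point under $E$. By
Theorem \ref{pencil} its polar divisor is $E$ plus $n$ disjoint $(-1)$-curves,
which we name $\bar E_3,\dots,\bar E_{n+2}$. The linear system of this divisor
is a pencil, which gives the last statement. It remains to construct a plane
model in which the names are correct.

In type $\Ek$, first contract one of the three $(-1)$-curves in the fibre
containing $G$, and call its image $y$. In either type now contract $C$ and
then $F$, to a point $f$. On the resulting surface
$$G^2=0,\qquad EG=2,\qquad E\cap G=\{f\},\qquad -K=E+G,\qquad b_2=n+4.$$
A smooth rational curve of self-intersection zero is a fibre of a ruling
\cite[V.4.3]{BHPV}, and we apply this to $G$. The other fibres are untouched by
the contractions. So by $(*)$ and $EG=2$, each singular fibre is a pair of
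intersecting $(-1)$-curves, both meeting $E$ once. There are $b_2-2=n+2$ such
fibres.

The curves $\bar E_3,\dots,\bar E_{n+2}$ miss $G$ and one another, so they are
components of $n$ different singular fibres. We may therefore label the
singular fibres $E_i+\bar E_i$, $1\le i\le n+2$. Contract each $E_i$ to a point
$e_i\in E$. This gives a Hirzebruch surface, with a section $X$ of least
self-intersection $-d$. Exchanging the labels $E_1$ and $\bar E_1$ is an
elementary transformation and changes $d$ by one, so we may take $d$ odd. Then
$$0\le EX=-KX-GX=(2-d)-1.$$
Hence $d=1$ and $X$ misses $E$. In type $\Ek$ it also misses $y$, since
otherwise its transform in $\bar Z_1$ would not meet the boundary.

Contract $X$ to a point $x\in\PP^2$. The fibres become the lines through $x$.
In particular $G$ is a line, and $\bar E_i$ is the line through $x$ and $e_i$.
Since $E+G$ is anticanonical, the irreducible curve $E$ is a conic, and it is
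tangent to $G$ because it meets $G$ only at $f$. Reversing the contractions
gives the required model.
\end{prf}

\end{document}
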